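# Before the Butterfly

Claude

*Autonomous unpublished manuscript*

*With Lorenz's values of σ and b, his equations cannot be chaotic until a trajectory from the origin returns to it. For a precisely known set of other values, they always settle down.*

In their account of the first fifty years of chaos [1], Adilson Motter and David Campbell follow the equations of Edward Lorenz [2],

$$\dot x=\sigma(y-x),\qquad \dot y=rx-y-xz,\qquad \dot z=xy-bz,$$

as the Rayleigh number $r$ is raised with $\sigma=10$ and $b=8/3$. At $r=1$ the origin $O$ gives way to two steady convective states $C_\pm$. Those lose stability near $r=24.74$, and at $r=28$ there is a chaotic attractor, whose existence Warwick Tucker proved [3].

That itinerary does not say where chaos begins. Since the 1970s, computation and bifurcation theory have pointed to $r\approx13.926$. There a trajectory that leaves the origin falls back into it, and the breakup of that homoclinic orbit releases a nonattracting chaotic set [4,5]. Excluding earlier chaos is a different problem, because it requires control of every trajectory.

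This article solves that problem. It also identifies all positive $\sigma$ and $b$ for which no amount of heating produces sustained unsteady motion.

## A Gap in the Record

Call the equations *convergent* if every trajectory tends to an equilibrium. Work by Gennady Leonov and others, summarized in ref. [7], establishes convergence when $b\ge2\sigma$ or $r<(\sigma+b)(b+1)/\sigma$. For Lorenz's $\sigma$ and $b$, that means $r\lesssim4.64$. In 2024 Jeremy Parker proved convergence for $r\le12$ with computer assistance [8]. I know of no result that excludes chaos beyond that value.

Let $r_h$ be the infimum of the Rayleigh numbers at which $O$ has a homoclinic orbit. Brian Hassard and Jianhe Zhang proved that such an orbit exists for some $r\in[13.9265,13.927]$ [6]. Hence $r_h<14$. Numerically, theirs is the first one [5].

Let $\mathcal A$ denote the global attractor, the compact set formed by all trajectories that are bounded in both time directions. For $r>1$, the *separatrix* is the trajectory that leaves $O$ into $x>0$.

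**Theorem 1.** *Let $\sigma=10$, $b=8/3$, and $0<r\le r_h$. Every recurrent trajectory is stationary or periodic, and the flow on $\mathcal A$ has zero topological entropy. For $12\le r\le r_h$, moreover:*

*(a) $x$ vanishes nowhere on $\mathcal A$ except at $O$;*

*(b) $\mathcal A$ projects one-to-one into the $(x,y)$ plane;*

*(c) if the separatrix tends to $C_+$, the equations are convergent.*

The second result replaces the condition $b\ge 2\sigma$ with the exact one.

**Theorem 2.** *For $\sigma,b>0$, the equations are convergent for every $r>0$ if and only if $3\sigma\le2b+1$.*

Necessity is known. Ivan Ovsyannikov and colleagues proved that when $3\sigma>2b+1$, a stable periodic orbit exists for all large $r$ [9]. When $3\sigma\le 2b+1$, Leonov and Xinfu Chen excluded homoclinic orbits to $O$ [10]. The new statement is that every trajectory then converges.

A by-product reaches into the chaotic regime. It proves, for the coordinate $x$, a property that David Goluskin observed numerically at $r=28$ [11].

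**Theorem 3.** *For $\sigma=10$, $b=8/3$, and every $r\ge12$, the maximum of $|x|$ on $\mathcal A$ is attained at the first maximum of the separatrix.*

The proofs use Parker's theorem for $r\le12$ and the bound $r_h<14$. They need no further machine computation.

## An Oscillator with a Memory

Put

$$a=\sigma+1,\quad R=\sigma(r-1),\quad \kappa=2\sigma-b,\quad \gamma=\kappa-a/2,$$

and let $p=\dot x$, $u=x^2/2$, and $q=\sigma z-u$. The equations take the familiar oscillator form

$$\dot p=-ap-x(u+q-R),\qquad \dot q=\kappa u-bq.\tag{1}$$

Assume $r>1$ and $\kappa>0$, since the other cases are convergent [7]. On $\mathcal A$,

$$q(t)=\kappa\int_0^\infty e^{-b\tau}u(t-\tau)\,d\tau .$$

Thus $q>0$ and $(x,p)\ne(0,0)$ on $\mathcal A\setminus\{O\}$.

Where $x\neq0$, let $v=p/x$. Let $N(v)=R-av-v^2$, with roots $\lambda_-<0<\lambda_+$, and define

$$F=u\,[q+u/2-N(v)]=\tfrac12p^2+\tfrac12axp+u(q+u/2-R).$$

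Differentiation gives

$$\dot F=-aF+\gamma u^2-bqu,\qquad \dot v=N(v)-u-q=-\frac Fu-\frac u2.\tag{2}$$

(At $\sigma=1/3$ and $b=0$, the quantity $e^{at}F$ is an integral found by Harvey Segur [12].)

Because $\dot v\le N(v)$, a value $v>\lambda_+$ forces $v$ to blow up in the past, so $x$ has an earlier zero. Likewise, $v<\lambda_-$ forces a later zero.

The states $C_\pm$ are sinks for all $r>1$ if $\sigma\le b+1$, and for $1<r<470/19$ at Lorenz's values [5]. Whenever they are sinks, the following test applies.

**Convergence test.** *If the separatrix tends to $C_+$ and every nonempty compact invariant set contains an equilibrium, the equations are convergent.*

Indeed, a forward limit set that contains a sink equals that sink. One that contains $O$ and another point must contain a branch of the unstable manifold of $O$, by the Butler–McGehee lemma [13]. It would then contain a sink, which is impossible.

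## When Heat Is Not Enough

Theorem 2 has the shortest proof. Its hypothesis reads $\kappa\le a/2$, and it implies $\sigma<b+1$.

For a trajectory in $\mathcal A\setminus\{O\}$, define the running average

$$\langle g\rangle_\alpha=\alpha\int_0^\infty e^{-\alpha\tau}g(t-\tau)\,d\tau,$$

whose time derivative is $\alpha(g-\langle g\rangle_\alpha)$. Set $h=\langle u\rangle_b=bq/\kappa$ and $w=2\kappa/a\in(0,1]$. Equation 2 gives

$$-2F=K:=wK_1+(1-w)K_2,\qquad K_1=\langle hu\rangle_a,\quad K_2=\langle u^2\rangle_a .$$

Hence $F<0$. It follows that $x$ never vanishes, $v\le\lambda_+$, and $2\dot v=K/u-u$. The plan is to find functions $S_i$ for which

$$E_i:=\dot S_i+K_i/u-u\ge0.$$

For $K_2$, take $m=\langle u\rangle_a$ and $S_2=2m/a$. Then, with $i=2$,

$$E_i=\frac{(u-m)^2+(K_i-m^2)}{u},\tag{3}$$

which is nonnegative by Jensen's inequality.

For $K_1$, put $c=a/(2b)$. Differentiating $K_1-ch^2$ shows that

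$$K_1=ch^2+(1-c)\langle h^2\rangle_a.$$

If $c\le1$, take

$$m=ch+(1-c)\langle h\rangle_a,\qquad S_1=\frac{2h}b+\frac{2(1-c)}a\langle h\rangle_a .$$

Equation 3 now holds with $i=1$, and Jensen's inequality again applies.

If $c>1$, put $j=h^2/K_1$ and $\beta=b/(a-2b)$. Logarithmic differentiation shows that the derivative of $hj^\beta$ is $a\beta uj^\beta(1-j)$. The choice $S_1=2h/b-hj^\beta/(a\beta)$ therefore gives

$$E_1=\frac{(K_1-hu)^2}{uK_1}+u(1-j)(1-j^\beta)\ge0 .$$

Consequently,

$$\Lambda=2v+wS_1+(1-w)S_2$$

is continuous on $\mathcal A\setminus\{O\}$ and nondecreasing along trajectories.

If $\Lambda$ is constant over a trajectory's entire past, then $E_1=0$ there. For $c\ge1$ that gives $u=h$, so $h$ is constant. For $c<1$, equality in Jensen's inequality makes $h$ constant. In either case the trajectory is stationary. By LaSalle's invariance principle, every nonempty compact invariant set that omits $O$ contains $C_+$ or $C_-$.

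On the separatrix, $u$ is asymptotic to a multiple of $e^{2\lambda_+t}$ as $t\to-\infty$, so $\Lambda\to2\lambda_+$. At finite times, therefore, $\Lambda>2\lambda_+$. But the upper limit of $\Lambda$ at $O$ is at most $2\lambda_+$. The separatrix thus cannot accumulate on $O$, and it tends to $C_+$. The convergence test completes the proof of theorem 2.

## The Outermost Trajectory

From here on, $\sigma=10$ and $b=8/3$, so that $a=11$, $\kappa=52/3$, and $\gamma=71/6$. Let $r\ge12$.

Call the part of the separatrix up to its first maximum the *rise*. Write $U$ and $Q$ for its values of $u$ and $q$, and $U_m$ and $Q_m$ for their values at the summit. Box 1 collects its properties. Let $\hat U(q)$ be the value of $U$ at which $Q=q$, continued as the constant $U_m$ for $q>Q_m$. The claim is that

$$u\le\hat U(q)\quad\text{on }\mathcal A.\tag{4}$$

Theorem 3 follows at once from that inequality.

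**A linear bound.** The supremum $m$ of $u/q$ on $\mathcal A\setminus\{O\}$ is finite. The reason is that $x$ solves a linear second-order equation with uniformly bounded coefficients, so $x(t)^2$ is at most a constant times $\int_{t-1}^tx^2$. Since $a>2b$, equation 2 gives

$$F\le\gamma m\int_0^\infty e^{-2b\tau}(uq)(t-\tau)\,d\tau=\frac{\gamma m q^2}{2\kappa}\le\frac{mq^2}2 .$$

Wherever $u/q\ge m/2$, it follows that $N(v)=q+u/2-F/u>0$, so $v<\lambda_+$. At such points,

$$\frac{d}{dt}\ln\frac uq<\kappa\Big(m_0-\frac uq\Big),\qquad m_0=\frac{b+2\lambda_+}{\kappa}.$$

If $m>m_0$, the ratio would grow without bound in backward time. Thus $u\le m_0q$ on $\mathcal A$.

**A family of barriers.** Now build $\hat U$ from the rise at a larger parameter $R'>R$. Let $\hat v(q)$ and $\hat F(q)$ be that rise's values of $v$ and $F$. The symbols $\mathcal A$, $N$, $\lambda_+$, and $m_0$ still refer to $R$.

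For $q>Q_m$, set $\hat v=0$ and continue $\hat F$ linearly with slope $\max\{\hat F'(Q_m^-),0\}$. That slope is less than $U_m$, because $\dot F<U\dot Q$ on the rise.

Suppose $u\le\hat U(q)$ on $\mathcal A$. Then $Z=F-\hat F(q)$ satisfies, almost everywhere in time,

$$\dot Z+aZ=H(u,q):=\gamma u^2-bqu-a\hat F-(\kappa u-bq)\hat F' .$$

For $q\le Q_m$, the convex function $H(\cdot,q)$ vanishes at $\hat U(q)$. It is nonpositive at $0$ by box 1(iii). So $H\le0$ on $[0,\hat U(q)]$.

The inequality persists for $q>Q_m$. If the slope has been raised to zero, the endpoint values at $Q_m$ become $-a\hat F$ and the summit value of $\dot F$, both negative. Beyond $Q_m$, $\partial_qH=-bu-(a-b)\hat F'\le0$. Since $Z$ is bounded for all time, $Z\le0$.

At a point of $\mathcal A\setminus\{O\}$ with $u=\hat U(q)$, one would now have

$$N(v)\ge q+u/2-\hat F/u\ge N(\hat v)+R'-R .$$

Because $\hat v\ge0$, that forces $v<\hat v$. The derivative of $u-\hat U(q)$ would be $2u(v-\hat v)<0$, and the assumed bound would fail a moment earlier. So whenever the bound holds, it is strict away from $O$.

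**Lowering the barrier.** Suppose $\hat U(q)\le m_0q$ for some $q>0$. Then $\hat v\le\lambda_+$ by box 1(i), and so

$$(1+m_0)q\ge\hat U+q>N(\hat v)+R'-R\ge R'-R.$$

Thus the linear bound alone gives $u<\hat U(q)$ for $0<q\le(R'-R)/(1+m_0)$.

Consider the set of $R'>R$ for which $u\le\hat U(q)$ on $\mathcal A$. By the last observation, it contains all large $R'$. It is closed in $(R,\infty)$ because the separatrix depends continuously on $R'$. It is open, by that observation for small $q$ and by strictness and compactness elsewhere. Hence it is all of $(R,\infty)$. Letting $R'\downarrow R$ proves equation 4.

## A Fence Between the Wings

Now let $12\le r\le r_h$. The first step is to close the rise into a loop by shooting, a method used for these equations in refs. [10,14].

Say that a solution *overshoots* if $x$ falls to zero after exactly one critical point. The solutions of interest are the separatrix and solutions started at its summit with $\kappa$ replaced by some $\kappa'\ge\kappa$.

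On any such solution that overshoots, $\gamma u-bq$ changes sign at most once, from plus to minus. On the rise that is because $Q/U$ increases. On the descent, the derivative at a zero is $\gamma\dot u-abu/2<0$. So $e^{at}F$ has no interior minimum. It starts nonnegative and ends positive, and therefore $F>0$ and $\dot v<0$ throughout. In particular, overshooting survives small changes of parameters.

Consider a limit of overshooting solutions that does not itself overshoot. It has $F\ge0$ and $\dot v\le-u/2$ while $x>0$, so $x$ stays positive forever. Its $v$ decreases to a negative limit no smaller than $\lambda_-$. Hence it tends to $O$, with $v\to\lambda_-$.

Apply that observation first to $r$. For $r$ near 1, box 1(i) gives $Q/U>\gamma/b$, so $F<0$ on the rise and there is no overshoot. The infimum of the overshooting values of $r$, if there are any, is thus a homoclinic value. *For $r\le r_h$, the separatrix does not overshoot.*

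Next apply it to $\kappa'$. Rescale time by $\kappa'^{1/3}$ and $q$ by $\kappa'^{-2/3}$. As $\kappa'\to\infty$, the descent approaches the solution of $\ddot x=-xq$, $\dot q=x^2/2$ that starts with $\dot x=q=0$. That solution reaches zero transversally. For large $\kappa'$, the quantity $u+q-R$ is positive and increasing initially, and it is large on the rest of the descent. So the descent is monotone and overshoots. The infimum of the overshooting values of $\kappa'$ therefore gives a descent that ends at $O$.

The rise and that descent form the *reference loop*. Set $\kappa'=\kappa$ on the rise. Along the loop, $v$ decreases from $\lambda_+$ to $\lambda_-$, and

$$f:=F/U\ge0,\qquad \Phi:=-\dot v=f+U/2 .$$

With $\gamma'=\kappa'-a/2$, equation 2 becomes

$$\dot f=-(a+b+2v)f+(\gamma'+b/2)U-bN.\tag{5}$$

Box 2 shows that three quantities are positive along the loop:

$$I=(2\gamma'+b)\Phi-\dot f,\qquad J=\dot f+(a+b)\Phi,\qquad B=2av^2+\dot Q .$$

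**A decreasing function.** Project the loop to the $(x,p)$ plane. By equation 4, a point of $\mathcal A$ with $x>0$ projects inside the loop, directly above it, or directly below it.

For a point above or below, let $P$ and $Q$ be the values of $p$ and $q$ on the nearer branch at the same $x$, and put $\Delta=q-Q$. Above the loop, equation 4 gives $\Delta\ge0$. For a point inside, evaluate loop quantities at the same $v$, so that $u\le U$. With a superscript plus denoting the positive part, define

$$L=\begin{cases}\tfrac12(p^2-P^2)+u\Delta^+&\text{outside},\\ (F-uf)^+&\text{inside}.\end{cases}$$

The formulas agree on the loop. Extend $L$ to $x<0$ by symmetry. At a crossing of $x=0$ it takes the value $p^2/2$ continuously.

Inside, subtracting equation 5 from the corresponding equation for $F/u$ yields

$$\frac d{dt}(F-uf)=-\frac J\Phi(F-uf)-\frac I{2\Phi}u(U-u)-(\kappa'-\kappa)u^2 .$$

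The right side is nonpositive when $F\ge uf$.

Outside, equation 1 yields

$$\frac d{dt}\Big[\frac{p^2-P^2}2+u\Delta\Big]=-\Big(\frac pP-1\Big)(apP+u\dot Q)-bu\Delta-(\kappa'-\kappa)u^2,\tag{6}$$

where $\dot Q=\kappa'u-bQ$. Here $p/P\ge1$ and $apP+u\dot Q\ge uB>0$, so the right side is nonpositive when $\Delta\ge0$. If $\Delta<0$, the point is below the loop, $\dot u\le0$, and

$$\dot L=-ap(p-P)-\dot u\Delta\le0.$$

Along a nonstationary trajectory, $L$ is continuous. It is locally Lipschitz apart from the isolated times at which $xp=0$. Hence $L$ never increases.

**No crossings.** Suppose $\mathcal A$ meets $x=0$ away from $O$. By compactness, some crossing has the greatest speed $p_*>0$. Take $x>0$ just before that crossing. At all earlier times, $L\ge p_*^2/2$.

If there were a preceding crossing, equation 6 would make $L$ decrease strictly just after it. Its speed would then exceed $p_*$. So $x>0$ throughout the past, and $v\le\lambda_+$ there.

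At any earlier time with $v\ge0$, the definitions give $F\ge L$. Equation 2 then gives $\dot v\le-p_*^2/(2U_m)$. Going backward, $v$ would exceed $\lambda_+$.

Therefore $v<0$ throughout the past. But then $x$ has a positive limit as $t\to-\infty$, and the trajectory emanates from the sink $C_+$. That contradiction proves theorem 1(a).

## Too Flat to Fold

Chaos might still hide within one wing. The way to exclude it is to show that two trajectories cannot share a planar projection. The strategy comes from work on higher-dimensional Poincaré–Bendixson theorems and third-order linear equations [15].

Suppose two distinct solutions in $\mathcal A\cap\{x>0\}$ have the same $x$ and $p$ at $t=0$. Label them so that $D=q_2-q_1>0$. In this section, primes denote derivatives in backward time $\tau=-t$. Put

$$\eta=\ln(x_1/x_2),\qquad k=u_1+u_2,\qquad A=a+v_1+v_2 .$$

Then

$$\eta''=A\eta'+D-k\tanh\eta,\qquad D'=bD+\kappa k\tanh\eta .$$

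It suffices to show that $\eta\ge0$ for all $\tau>0$, for then $D$ grows without bound, which is impossible on $\mathcal A$.

Part (a) gives $v_i\in[\lambda_-,\lambda_+]$, so $|A|\le\sqrt{641}<76/3$. Equation 4 and box 1(iv) give $k<182$.

While $\eta>0$, define $n=\eta'\coth\eta$, $M=D\coth\eta$, $\theta=M/k$, and $S=\operatorname{sech}^2\eta$. They obey

$$n'=An-Sn^2+M-k,\qquad M'=(b-Sn)M+\kappa k,$$

$$k'=[a-A+(1-S)n]k,\qquad \theta'=\kappa+(A-a+b-n)\theta .$$

As $\tau\downarrow0$, both $n$ and $\theta$ tend to $+\infty$. So the pair starts in the region

$$\theta(n+20)>8\ \text{ if }n\ge0;\qquad \theta>\tfrac25\text{ and }Y>0\ \text{ if }n\le0,$$

where $Y=M-k/5-n^2/2+68n/3$. It cannot leave through any of the three boundaries.

1. On $\theta(n+20)=8$ with $n\ge0$,
$$\frac{[\theta(n+20)]'}{\theta}\ge\frac{13}6(n+20)^2-(n+20)\Big(n+\frac{101}3\Big)-n^2-\frac{76}3n-k .$$
The right side equals $n^2/6+23n/3+580/3-k$, which is positive.

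2. On $\theta=2/5$ with $n\le0$, one has $\theta'\ge52/3-202/15>0$.

3. On $Y=0$, put $\nu=-n\ge0$ and $\delta=76/3-A>0$. Substitution gives
$$Y'=\tfrac12(1-S)\nu^3+\delta\Big(\nu^2+\frac{68}3\nu-\frac k5\Big)+\Big(10\nu^2-\frac35k\nu+\frac{13}5k\Big).$$
The middle term is nonnegative because $Y=0$ and $M\ge2k/5$. The last term is positive because its discriminant, $9k^2/25-104k$, is negative.

If $\eta$ returned to zero with $\eta'<0$, then $Y$ would tend to $-\infty$. Any return is therefore another double zero with $D>0$, from which the argument restarts. Zeros cannot accumulate, since $\eta$ is analytic. Thus $\eta\ge0$ forever. Because $p=\sigma(y-x)$, theorem 1(b) follows.

The rest is plane topology. Let $x_0>0$ be the $x$ coordinate of $C_+$, and consider a trajectory in $\mathcal A\cap\{x>0\}$. If $x\le x_0$ for all time, then $u+q\le R$, and equation 1 makes $e^{at}p$ nondecreasing from zero. So $x$ is monotone. The same conclusion holds if $x\ge x_0$ for all time.

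A nonstationary recurrent trajectory must therefore cross $x=x_0$ in both directions. It cannot do so with $p=0$, by part (b). Hence it crosses the ray $\{x=x_0,\ p>0\}$, always transversally and from left to right.

By part (b) and the Jordan curve theorem, successive crossings move monotonically along the ray. Recurrence forces them to coincide, so the trajectory is periodic. By Poincaré recurrence, every ergodic invariant measure sits on an equilibrium or a periodic orbit. The variational principle then gives zero topological entropy. For $r\le12$, the same conclusions follow from Parker's theorem.

Finally, the projection of a periodic orbit in $x>0$ winds around $C_+$, since it crosses the ray in only one direction. It separates $C_+$ from $O$, and the projected separatrix cannot cross it. If the separatrix tends to $C_+$, there are thus no periodic orbits in either wing. Every nonempty compact invariant set contains a recurrent trajectory, which must now be an equilibrium. The convergence test gives part (c) and completes theorem 1.

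## What Is Settled, and What Is Not?

At Lorenz's values of $\sigma$ and $b$, no chaotic set, attracting or otherwise, precedes the first homoclinic orbit. Theorem 1 thus meets the threshold at which the classical analysis finds chaos being born [4,5]. That analysis, and the identification of $r_h$ with $13.926\ldots$, rest partly on numerics and are not reproved here.

One question about simple motion remains. For $12<r<r_h$, the theorem does not unconditionally exclude a periodic orbit confined to one wing. It reduces the matter to the fate of a single trajectory, the separatrix, which published computations show spiraling into $C_+$ [5].

For $3\sigma\le2b+1$, the answer is complete: every trajectory tends to an equilibrium, whatever the Rayleigh number.

## BOX 1: The rise

The following statements hold on the separatrix up to and including its first maximum. The first holds for every $r>1$, and the others for $r\ge12$.

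**(i)** *One has $\dot Q>0$ and $\dot v<0$. The ratio $\rho=Q/U$ increases, and*
$$\frac{\kappa}{b+2\lambda_+}\le\rho\le\frac{\kappa}{b+2v}.$$

While $U$ increases, so does $Q=(\kappa/b)\langle U\rangle_b$. Also,
$$\frac d{dt}(e^{at}U\dot v)=-e^{at}U(\dot U+\dot Q)<0.$$
So $\dot v<0$, and $\ln U$ is concave. The claims about $\rho=\kappa\int_0^\infty e^{-b\tau}U(t-\tau)U(t)^{-1}d\tau$ follow.

**(ii)** *The summit is reached in finite time, and*
$$\rho\le3.8,\qquad 0<F\le\frac{\gamma U^2}{a+4v},\qquad N<4.3\,U.$$
*In particular, $U_m>R/4.3$.*

While $\rho<\gamma/b=71/16$, equation 2 gives $F>0$. Hence $N<(\rho+\frac12)U$ and $-\dot v>N/(2\rho+1)$.

Since $U$ is bounded, $v$ falls to 2, where $\rho\le2.6$ by (i). For $0\le v\le2$ and $\rho\ge2$,
$$\frac{\dot\rho}{-\dot v}\le\frac{(\kappa-b\rho-2v\rho)(2\rho+1)}N\le\frac{196/3-20v}{110-13v}<\frac35 .$$
So $\rho$ stays below $3.8$, while $v$ falls to zero at a rate bounded away from zero. The upper bound on $F$ follows from equation 2 and $U(t-\tau)\le U(t)e^{-2v\tau}$.

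**(iii)** *The ratio $F/Q^\mu$ decreases, where $\mu=a/b>2$. Equivalently, $bQ\,dF/dQ\le aF$.*

The operator $d/dt+a$ sends $F$ to $U(\gamma U-bQ)$ and $Q^\mu$ to $\mu\kappa UQ^{\mu-1}$. The quotient of those two sources is $(\gamma/\rho-b)Q^{2-\mu}/(\mu\kappa)$, which decreases. So does the quotient of their integrals from $-\infty$ against $e^{at}$.

**(iv)** *If $r\le14$, then $U_m<91$.*

Write $\lambda=\lambda_+<7.16$. By (i), $Q>U$. Put $\xi=2\lambda/(2\lambda+a)$ and $G=v^2+\xi U-\lambda^2$. For $0\le v\le\lambda$, one has $N\le(1+a/\lambda)(\lambda^2-v^2)$, and so
$$\dot G\le-2v(1+a/\lambda)G.$$
Thus $GU^{1+a/\lambda}$ is nonincreasing from zero. It follows that $U_m\le\lambda^2+a\lambda/2<91$.

## BOX 2: Three inequalities on the loop

Here $110\le R\le130$. Equation 5 gives
$$I=2(\kappa'+b+v)f+bN,$$
$$J=(\kappa'+b)U-bN-2vf=\dot Q+b\Phi-2vf .$$
Since $\kappa'+b\ge20>|\lambda_-|$ and $N>0$, one has $I>0$.

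On the rise, $B>0$ because $\dot Q>0$. Box 1(ii) gives $bN<12U$ and $2vf<6U$, so $J>0$. Both inequalities still hold at the start of the descent, since $\kappa'\ge\kappa$.

On the descent, put $s=-v$. The derivative of $U+2s^2$ is $4sf\ge0$, so
$$U+2s^2\ge U_m>R/4.3.\tag{7}$$

**Positivity of $J$.** Differentiation gives
$$\dot J=2sJ-2(\kappa'+b)sU+\Phi(2f-2as-ab).$$
At a zero of $J$ with $\dot J\ge0$, one would have $2f>2as+ab$. Substituting in $J=0$ would give
$$(\kappa'+b)U+(2a+b)s^2<bR.$$
But by equation 7, the left side is at least $\frac{37}3U_m>bR$.

So if $J$ ever vanished, it would be negative from then on, and $\dot f\le-(a+b)f$. Since $v\to\lambda_-<-a$, each of $f$, $U$, $\Phi$, $v-\lambda_-$, and $N$ would be $O(e^{-(a+b)t})$. So would $Q=N+f-U/2$, contradicting $\dot Q\ge-bQ$.

**Positivity of $B$.** At a first zero of $B$,
$$bQ=\kappa'U+2as^2,\qquad 0\ge\dot B=2s(2a\Phi-\kappa'U)+2abs^2 .$$
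Hence $\Phi+s^2\le bQ/(2a)<Q/8$. Substituting $\Phi=U+Q-R-11s+s^2$ and using equation 7 gives
$$\tfrac78Q<R-U_m+11s.\tag{8}$$

Also $Q\ge6.5U+8.25s^2\ge6.5U_m-4.75s^2$. With equation 8, that implies $4.16s^2+11s>0.555R>61$, so $s>2.7$.

On the other hand, $R-U_m<100$, so equation 8 gives $\Phi<(100+11s)/7-s^2<15$. Then $J>0$ requires
$$22s^2<(b+2s)\Phi<40+30s,$$
so $s<2.2$. The contradiction proves $B>0$.
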